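\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}

\title{General matter couplings and stability in $p$-brane Aristotelian gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the conformal construction of scalar matter couplings to $p$-brane Aristotelian gravity for parity-even actions with at most two derivatives. The general coupling is described by two target space metrics with two commuting homotheties, four torsion couplings and a potential. It exists for every $p$, including the values $p=1$ and $p=D-3$ at which the conformal technique had been found to fail. For every $D$, every $p\geq1$ and any number of scalars, we then derive necessary and sufficient conditions for the linearized excitations of flat space to have positive energy. In contrast to the particle case, no open set of couplings meets these conditions. For $1\leq p\leq D-3$ the stable theories lie on two hypersurfaces in the space of couplings, and we determine them completely. For all $1\leq p\leq D-2$ we give stable families on both hypersurfaces. They have no boost symmetry and, at the linearized level, propagate $p(D-p-1)$, resp.\ $D-p-1$, more degrees of freedom than general relativity.
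\end{abstract}

\tableofcontents

\section{Introduction}

Aristotelian geometry \cite{Penrose,JMF} is the natural setting for systems without boost invariance, such as boost-agnostic fluids \cite{deBoer,Armas} and fractons in curved space \cite{Bidussi,Jain}. Its $p$-brane version, modelled on the Galilean and Carrollian geometries of \cite{pbrane}, splits the $D$ tangent directions into
\begin{equation}
m\equiv p+1 \quad\text{longitudinal}\qquad\text{and}\qquad n\equiv D-p-1\quad\text{transversal}
\end{equation}
ones. The case $p=1$ has found an application to multi-Weyl semimetals \cite{Ghosh}.

Bergshoeff, Giorgi, Rosseel and Salgado-Rebolledo \cite{BGRS} started the conformal program (see \cite{FVP}) for these geometries. They gauged the algebra
\begin{equation}\label{algebra}
\mathfrak{so}(2,p+1)\oplus\mathfrak{so}(1,D-p)\,,
\end{equation}
and used two compensating scalars to obtain examples of electric, magnetic and electric-magnetic Aristotelian gravity. The coupling to an arbitrary number of scalars was left open. Furthermore, their construction of the curvature terms breaks down at $p=1$ and $p=D-3$. The same two values are exceptional in the later conformal treatment of $p$-brane Carroll and Galilei gravity \cite{BCFRR}. Finally, it was not investigated in \cite{BGRS} which Aristotelian theories have acceptable dynamics.

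Here we address these three points for parity-even actions with at most two derivatives. We find that the general conformal coupling involves two target space metrics $G$ and $H$, one for the longitudinal and one for the transversal derivatives. The two dilatations act through commuting homotheties $v_1$, $v_2$ of both metrics. The special conformal symmetries fix the coefficients $\alpha$ and $\beta$ of the longitudinal and transversal curvatures through
\begin{equation}\label{introab}
G(v_1,v_2)=-pn\,\alpha\,,\qquad H(v_1,v_2)=-(n-1)m\,\beta\,.
\end{equation}
These relations are regular at $p=1$ and $p=D-3$. They extend the role that a homothety plays in relativistic conformal sigma models \cite{SezginTanii,FVP}.

Our main result concerns the dynamics. Since there are no boosts, $mn$ Vielbein components that are pure gauge in general relativity can now propagate. They carry a longitudinal Lorentz index, so that for $p\geq1$ one expects ghosts. We determine exactly when these are avoided, for all $D$, all $p\geq1$ and arbitrary non-minimal couplings of the scalars. For $1\leq p\leq D-3$, positivity of the energy forces one of two relations on the couplings. The first is of Fierz--Pauli type \cite{FP}. The second sets the square of a magnetic coupling equal to the product of two electric ones. We give the remaining conditions in both cases and show that they can be met. None of the actions written out in section 3 of \cite{BGRS} meets them when $p\geq1$.

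Some corners of this problem have been studied under other names. For $p=0$ the theory is Einstein-aether gravity \cite{JM1}, which has an open region of stable couplings \cite{JM2,Eling}, also in the presence of a scalar \cite{DJ1}. Armendariz-Picon, Diez-Tejedor and Penco \cite{ADP} gave a coset construction of actions with an arbitrary unbroken Lorentz subgroup. With gravity switched off, they showed that the pattern $\mathrm{SO}(1,3)\to\mathrm{SO}(1,2)$, which is $D=4$, $p=2$, has a ghost unless one of two tunings is made; see \cite{CDGT} for a related analysis. The two relations that we find reduce to their tunings in that limit. A Fierz--Pauli tuning also occurs in a recent five-dimensional model with a projectable foliation \cite{KMP}. We are not aware of an earlier stability classification for the general theory with dynamical gravity and $p\geq1$.

The plan is the following. Section 2 collects the geometric identities that we need. In section 3 we construct the general conformal matter coupling and prove that it is complete. In section 4 we derive the conditions for stability and give examples. Section 5 lists the limitations of the analysis and some open problems.

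\section{(Conformal) Aristotelian building blocks}

We use the conventions of \cite{BGRS}. We first treat the non-conformal geometry and then add the conformal gauge fields.

\subsection{Torsion and curvature}

The fields are a longitudinal Vielbein $\tau_\mu{}^A$, $A=0,\dots,p$, and a transversal Vielbein $e_\mu{}^a$, $a=p+1,\dots,D-1$. Flat indices are contracted with the mostly plus metric $\eta_{AB}$ and with $\delta_{ab}$. We write $\Omega=\det(\tau_\mu{}^A,e_\mu{}^a)$, $\partial_A=\tau_A{}^\mu\partial_\mu$, $\partial_a=e_a{}^\mu\partial_\mu$ and
\begin{equation}
\tau_{\mu\nu}{}^A=2\partial_{[\mu}\tau_{\nu]}{}^A\,,\qquad e_{\mu\nu}{}^a=2\partial_{[\mu}e_{\nu]}{}^a\,,\qquad t_A\equiv\tau_{AB,}{}^B\,,\qquad s_a\equiv e_{ab,}{}^b\,.
\end{equation}
In flat components a comma separates the antisymmetric index pair from the third index. Each formula of this section has a dual, obtained by the exchange
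\begin{equation}\label{duality}
\tau\leftrightarrow e\,,\qquad A\leftrightarrow a\,,\qquad m\leftrightarrow n\,.
\end{equation}
The spin-connections are given by
\begin{equation}\label{omega}
\omega_{A,BC}=\tfrac12\tau_{BC,A}-\tau_{A[B,C]}\,,\qquad \omega_{a,AB}=-\tau_{a[A,B]}
\end{equation}
and the dual expressions. Their torsion consists of the intrinsic components
\begin{equation}\label{torsion}
K_{a,AB}\equiv\tau_{a(A,B)}\,,\qquad E_{AB,a}\equiv e_{AB,a}\,,\qquad L_{A,ab}\equiv e_{A(a,b)}\,,\qquad T_{ab,A}\equiv\tau_{ab,A}\,.
\end{equation}
We denote the traces of $K$ and $L$ by $K_a$ and $L_A$, and their traceless parts by $\hat K$ and $\hat L$.\footnote{In \cite{BGRS} these are called $T_a{}^A{}_A$, $E_A{}^a{}_a$, $T_a{}^{\{AB\}}$ and $E_A{}^{\{ab\}}$, respectively.} A square means a full contraction, for example $E^2=E_{AB,a}E^{AB,a}$.

Converting $R_{\mu\nu}{}^{AB}(M)=2\partial_{[\mu}\omega_{\nu]}{}^{AB}-2\omega_{[\mu}{}^{AC}\omega_{\nu]C}{}^B$ to flat indices, we find for the longitudinal curvature scalar $R_\parallel\equiv-R_{AB}{}^{AB}(M)$:
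\begin{equation}\label{Romega}
R_\parallel=-2\partial_A\omega_{B,}{}^{AB}-\tau_{AB,C}\,\omega^{C,AB}-E_{AB,a}\,\omega^{a,AB}-\omega_{B,}{}^{AB}\omega_{C,A}{}^C-\omega_{B,AC}\,\omega^{A,CB}\,.
\end{equation}
The sign is chosen so that spheres have positive curvature. The dual scalar is called $R_\perp$. From \eqref{omega} one has $\omega_{B,}{}^{AB}=t^A$ and
\begin{equation}
\tau_{AB,C}\,\omega^{C,AB}=-2\,\omega_{B,AC}\,\omega^{A,CB}=\tfrac12\tau_{AB,C}\tau^{AB,C}+\tau_{AB,C}\tau^{AC,B}\,,
\end{equation}
so that
\begin{equation}\label{Rtau}
R_\parallel=-2\partial_At^A-t_At^A-\tfrac14\tau_{AB,C}\tau^{AB,C}-\tfrac12\tau_{AB,C}\tau^{AC,B}+\tau_{aA,B}E^{AB,a}\,.
\end{equation}

The covariant divergence of a longitudinal vector is $\mathcal D_AJ^A=(\partial_A+t_A)J^A$. Since $\partial_\mu(\Omega\,\tau_A{}^\mu)=\Omega\,(t_A+L_A)$, partial integration takes the form
\begin{equation}\label{parts}
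\int d^Dx\,\Omega\,f\,(\partial_A+t_A)J^A=-\int d^Dx\,\Omega\,J^A\left(\partial_Af+fL_A\right)\,.
\end{equation}
Applying this to the first term of \eqref{Rtau} gives, for any function $f$,
\begin{align}\label{firstorder}
\int d^Dx\,\Omega\,fR_\parallel=\int d^Dx\,\Omega\,\Big[&f\left(t_At^A-\tfrac14\tau_{AB,C}\tau^{AB,C}-\tfrac12\tau_{AB,C}\tau^{AC,B}+\tau_{aA,B}E^{AB,a}\right)\nonumber\\
&+2t^A\left(\partial_Af+fL_A\right)\Big]\,.
\end{align}

If all $D$ directions are taken longitudinal and $f=1$, this is the first-order form of the Einstein--Hilbert action for the metric $\tau_\mu{}^A\tau_{\nu A}+e_\mu{}^ae_{\nu a}$. Let us split its indices again. The trace term becomes $(t_A+L_A)^2+(s_a+K_a)^2$. In the other two terms, the components with two longitudinal indices and one transversal index give $-K^2-\frac14E^2+\tau_{aA,B}E^{AB,a}$, where $K^2=K_{a,AB}K^{a,AB}$, and there is a dual contribution. Comparison with \eqref{firstorder} and its dual yields
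\begin{equation}\label{EH}
\int d^Dx\,\Omega\,R=\int d^Dx\,\Omega\left[R_\parallel+R_\perp+K_aK^a-K^2+L_AL^A-L^2-\tfrac14E^2-\tfrac14T^2\right]\,.
\end{equation}
This is a version of Walczak's integral formula \cite{Walczak}.

\subsection{Conformal gauge fields}

In the gauging of \eqref{algebra} given in \cite{BGRS}, the two dilatations act as
\begin{equation}
\delta\tau_\mu{}^A=\sigma_1\tau_\mu{}^A\,,\qquad\delta e_\mu{}^a=\sigma_2e_\mu{}^a\,,\qquad\delta b_\mu=\partial_\mu\sigma_1\,,\qquad\delta c_\mu=\partial_\mu\sigma_2\,.
\end{equation}
The components $b_a=K_a/m$ and $c_A=L_A/n$ are dependent. Apart from the Vielbeine, only $b_A$ and $c_a$ are independent. The special conformal transformations shift these two fields by arbitrary amounts and leave the Vielbeine inert. An action is therefore invariant under them precisely when it does not depend on $b_A$ and $c_a$.

The dilatation-invariant spin-connection is obtained by adding $-2b_{[B}\eta_{C]A}$ to $\omega_{A,BC}$. Inserting this in \eqref{Romega} gives the scalar
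\begin{equation}\label{confR}
\mathcal R_\parallel=R_\parallel+2p\,\mathcal D_Ab^A-p(p-1)\,b_Ab^A\,,
\end{equation}
whose dual we call $\mathcal R_\perp$. For all $p\geq1$ it equals $4p\,f_A{}^A$, where $f_\mu{}^A$ is the special conformal gauge field of \cite{BGRS}.

We say that a quantity $F$ has weight $(w_1,w_2)$ if $\delta F=(w_1\sigma_1+w_2\sigma_2)F$. The covariant building blocks have the following weights:
\begin{equation}\label{blockweights}
\begin{array}{ccccccc}
\Omega&\mathcal R_\parallel&\mathcal R_\perp&\hat K&\hat L&E&T\\ \hline
(m,n)&(-2,0)&(0,-2)&(0,-1)&(-1,0)&(-2,1)&(1,-2)
\end{array}
\end{equation}

\section{General matter couplings from the conformal approach}

We consider Lagrangians that are polynomial in derivatives, with at most two derivatives in each term. We require them to be scalar densities that are invariant under local $\mathrm O(1,p)\times\mathrm O(n)$ transformations. Including the reflections is what we mean by parity-even. We first list all such Lagrangians for $N$ scalars $\varphi^r$, and then show that a single conformal action produces all of them.

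\subsection{The two-derivative invariants}\label{ssec:inv}

\emph{Up to a total derivative, every such Lagrangian has the form}
\begin{align}\label{general}
\Omega^{-1}\cL={}&\alpha R_\parallel+\beta R_\perp-\kappa\hat K^2-\ell\hat L^2-\tfrac14\varepsilon E^2-\tfrac14\zeta T^2-V\nonumber\\
&-g\,L_AL^A-2g_r\,L^A\partial_A\varphi^r-g_{rs}\,\partial_A\varphi^r\partial^A\varphi^s\nonumber\\
&-\bar g\,K_aK^a-2\bar g_r\,K^a\partial_a\varphi^r-\bar g_{rs}\,\partial_a\varphi^r\partial^a\varphi^s\,,
\end{align}
\emph{where all coefficients are functions of the $\varphi^r$.}

The argument is the usual one. Choose normal coordinates for the connection \eqref{omega} at a point, together with a radially parallel frame. The derivatives of the fields at that point are then polynomials in the torsion, the curvature, $\partial\varphi$ and their covariant derivatives. By the first fundamental theorem for orthogonal groups \cite{Weyl}, the Lagrangian is a sum of complete contractions of these tensors with $\eta_{AB}$ and $\delta_{ab}$.

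The one-derivative tensors fall into two sets. The tensors $\hat K$, $E$, $K_a$, $\partial_a\varphi^r$ have an odd number of transversal indices and an even number of longitudinal ones. For $\hat L$, $T$, $L_A$, $\partial_A\varphi^r$ it is the other way around. Hence there are no linear terms and no products between the two sets. Within the first set, the longitudinal index pair is symmetric traceless, antisymmetric or absent, and only tensors of the same kind have a non-zero contraction. The second set is dual to the first. This gives the quadratic terms of \eqref{general}.

The only complete contractions of a single two-derivative tensor are $R_\parallel$, $R_\perp$ and the covariant divergences of $L_A$, $\partial_A\varphi^r$, $K_a$ and $\partial_a\varphi^r$. By \eqref{parts} and its dual, the divergences reduce to terms that are already present. This proves \eqref{general}.

For $p=0$ the terms with $\alpha$, $\kappa$, $\varepsilon$ vanish identically, and for $p=D-2$ those with $\beta$, $\ell$, $\zeta$ do. Otherwise, pure gravity has eight couplings and a cosmological constant.

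\subsection{The conformal action}

We now take $N+2$ scalars $X^I$, inert under the special conformal transformations, with
\begin{equation}
\delta X^I=\sigma_1v_1^I(X)+\sigma_2v_2^I(X)\,,\qquad D_\mu X^I=\partial_\mu X^I-b_\mu v_1^I-c_\mu v_2^I\,.
\end{equation}
The vector fields $v_1$ and $v_2$ commute because the dilatations do. They must be linearly independent if both dilatations are to be compensated. We can thus use local coordinates $X^I=(\chi^1,\chi^2,\varphi^r)$, $r=3,\dots,N+2$, in which $v_1=\partial/\partial\chi^1$ and $v_2=\partial/\partial\chi^2$. In these coordinates, a target space tensor of weight $(w_1,w_2)$ has components $e^{w_1\chi^1+w_2\chi^2}$ times functions of $\varphi$.

Consider the action
\begin{align}\label{confaction}
\mathcal S=\int d^Dx\,\Omega\,\Big[&\alpha\,\mathcal R_\parallel-G_{IJ}D_AX^ID^AX^J+\beta\,\mathcal R_\perp-H_{IJ}D_aX^ID^aX^J\nonumber\\
&-\kappa\hat K^2-\ell\hat L^2-\tfrac14\varepsilon E^2-\tfrac14\zeta T^2-V\Big]\,,
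\end{align}
where $G$ and $H$ are symmetric but need not be invertible. The couplings are functions of $X$ with weights
\begin{equation}\label{weights}
\begin{array}{ccccc}
\alpha,\ \ell,\ G&\beta,\ \kappa,\ H&\varepsilon&\zeta&V\\ \hline
(2-m,-n)&(-m,2-n)&(4-m,-n-2)&(-m-2,4-n)&(-m,-n)
\end{array}
\end{equation}
and they are subject to
\begin{equation}\label{closed}
G_{IJ}v_1^J=p\,\partial_I\alpha\,,\qquad H_{IJ}v_2^J=(n-1)\,\partial_I\beta\,.
\end{equation}
\emph{For every $0\leq p\leq D-2$, this action is invariant under all homogeneous transformations of \eqref{algebra}. Gauge-fixing puts these actions in one-to-one correspondence with the theories \eqref{general}. There are no other parity-even conformal actions for these fields with at most two derivatives.}

\head{Invariance:}
Dilatation invariance follows by adding the weights \eqref{blockweights} and \eqref{weights}. To check the special conformal transformations, write $D_AX=\nabla_AX-b_Av_1$ with $\nabla_AX=\partial_AX-\frac1nL_Av_2$. The weight of $\alpha$ implies
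\begin{equation}
\partial_A\alpha+\alpha L_A=\partial_I\alpha\,\nabla_AX^I\,,\qquad v_1^I\partial_I\alpha=-(p-1)\alpha\,.
\end{equation}
Using \eqref{confR} and \eqref{parts}, the terms of \eqref{confaction} that contain $b_A$ then combine into
\begin{equation}
\int d^Dx\,\Omega\,\left(2b^A\nabla_AX^I-b_Ab^A\,v_1^I\right)\left(G_{IJ}v_1^J-p\,\partial_I\alpha\right)\,.
\end{equation}
This vanishes by the first condition in \eqref{closed}. The dual computation removes $c_a$.

\head{Completeness:}
Every configuration can be brought to the gauge
\begin{equation}\label{gauge}
\chi^1=\chi^2=0\,,\qquad b_A=c_a=0\,,
\end{equation}
in which $D_AX=(0,-L_A/n,\partial_A\varphi^r)$ and $D_aX=(-K_a/m,0,\partial_a\varphi^r)$. The action \eqref{confaction} becomes \eqref{general} with
\begin{equation}
g=\frac{G_{22}}{n^2}\,,\quad g_r=-\frac{G_{2r}}{n}\,,\quad g_{rs}=G_{rs}\,,\qquad
\bar g=\frac{H_{11}}{m^2}\,,\quad\bar g_r=-\frac{H_{1r}}{m}\,,\quad\bar g_{rs}=H_{rs}\,.
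\end{equation}
The components $G_{1I}$ and $H_{2I}$ that do not occur here are exactly those fixed by \eqref{closed}, and the dependence on $\chi^1,\chi^2$ is fixed by \eqref{weights}. The correspondence is therefore one-to-one. Finally, any conformal action of the stated kind reduces in the gauge \eqref{gauge} to one of the theories \eqref{general}. It then agrees with an action \eqref{confaction} in this gauge and hence, by invariance, everywhere.

\head{The cases $p=1$ and $p=D-3$:}
Contracting the first condition in \eqref{closed} with $v_1$ and with $v_2$ gives
\begin{equation}\label{contractions}
G(v_1,v_1)=-p(p-1)\,\alpha\,,\qquad G(v_1,v_2)=-pn\,\alpha\,,
\end{equation}
and the second condition gives the dual relations. In \cite{BGRS} the longitudinal curvature arises from a term $\phi D^AD_A\phi$ for a scalar of weight $w_1=-(p-1)/2$. At $\phi=1$ this has $G(v_1,v_1)=w_1^2$, and hence $\alpha=-(p-1)/(4p)$. This is the coefficient found there, which vanishes at $p=1$.

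The relations \eqref{contractions} show that $\alpha$ need not vanish. For $p=1$ the vector $v_1$ is a null Killing vector that is also a gradient, as in two-dimensional dilaton gravity \cite{Tseytlin}, and the curvature is carried by the off-diagonal kinetic term. For instance,
\begin{equation}
\int d^Dx\,\Omega\;e^{-(p-1)\chi^1-n\chi^2}\left[\mathcal R_\parallel+p(p-1)\,D_A\chi^1D^A\chi^1+2pn\,D_A\chi^1D^A\chi^2\right]
\end{equation}
is conformally invariant and gauge-equivalent to $\int d^Dx\,\Omega\,R_\parallel$ for every $p\geq1$. Its dual gives the transversal magnetic term for every $p\leq D-3$.

\section{Stability}

From now on $p\geq1$. Flat space with constant scalars $X=X_0$ is a solution if $\partial_IV(X_0)=0$, which by \eqref{weights} implies $V(X_0)=0$. All couplings in this section are evaluated at $X_0$.

We call this background \emph{stable} if every solution of the linearized field equations with real spatial momentum $(k_i,q_a)$ and $q_a\neq0$ either is pure gauge or has strictly positive energy. Here $i=1,\dots,p$, and the energy is the canonical energy of the quadratic action, averaged over space.\footnote{The momenta with $q_a=0$ have measure zero and do not contribute to wave packets. We only use the frames that the Aristotelian structure singles out. For $p=0$, the role of other frames is discussed in \cite{CDGT,DJ2}.} Pure gauge refers to diffeomorphisms and homogeneous conformal transformations.

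Stability excludes ghosts and growing modes. It also excludes a hidden Galilei, Carroll or Lorentz boost symmetry. Indeed, a boost whose parameter has compact support in time would produce a solution of zero energy. For a generic parameter this solution has non-zero $\hat K$ or $E$, so it is not pure gauge in the above sense.

\subsection{Fluctuations around flat space}

We set $b_A=c_a=0$ and expand
\begin{equation}
\tau_A=dx_A+h_{AB}\,dx^B+\cB_{aA}\,dx^a\,,\qquad e_a=dx_a+h_{ab}\,dx^b+\cA_{Aa}\,dx^A\,,\qquad X=X_0+Z\,,
\end{equation}
where $\tau_A$ and $e_a$ are the Vielbein one-forms. The local $\mathrm{SO}(1,p)\times\mathrm{SO}(n)$ symmetry has been used to make $h_{AB}$ and $h_{ab}$ symmetric. The remaining gauge transformations are
\begin{align}\label{lingauge}
\delta h_{AB}&=\partial_{(A}\xi_{B)}+\sigma_1\eta_{AB}\,,&\delta\cB_{aA}&=\partial_a\xi_A\,,&\delta Z&=\sigma_1v_1+\sigma_2v_2\,,\nonumber\\
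\delta h_{ab}&=\partial_{(a}\xi_{b)}+\sigma_2\delta_{ab}\,,&\delta\cA_{Aa}&=\partial_A\xi_a\,.
\end{align}
After using \eqref{firstorder} and its dual, every derivative term in the action is bilinear in first derivatives. The quadratic action is thus obtained by inserting the linearized curls of the Vielbeine and adding $-M(Z,Z)$, where $M_{IJ}=\frac12\partial_I\partial_JV$.

We split $a=(y,u)$, where $y$ is the direction of $q_a$ and $u,w$ label the other $n-1$ directions.

\head{Reduction to $k_i=0$:}
\emph{If the stability condition holds at $k_i=0$, then it holds for all $k_i$.} To see this, impose the gauge $\cB_{yA}=0$, $h_{ya}=0$, $Z^1=Z^2=0$. For $q\neq0$ this determines the parameters in \eqref{lingauge} uniquely, without inverting a longitudinal derivative. It may therefore be imposed in the action, and it preserves $\mathrm{SO}(1,p)$.

At fixed $q_a$ the Lagrangian for the remaining fields is $\Phi^\dagger\mathcal K(k_A)\Phi$, where $\mathcal K$ is a Lorentz-covariant polynomial matrix, Hermitian for real $k_A$. Its determinant is Lorentz invariant, so that $\det\mathcal K=F(k_Ak^A)$ for a polynomial $F$. This polynomial is not zero. Otherwise $\mathcal K$ would have a polynomial null vector at $k_i=0$, which gives solutions of compact support in time and zero energy. The dimension of the solution space of a linear system with constant coefficients equals the degree of its determinant in the frequency \cite{GLR}. Here it is $2\deg F$, for every $k_i$.

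At $k_i=0$ the time evolution preserves a positive definite form on this space. The space is then spanned by plane waves $\epsilon\,e^{-i\omega t}$ with real $\omega$. Moreover $\omega\neq0$, because static solutions have zero energy. Each wave thus has timelike $k_A$ and can be boosted to any given $k_i$. Different frequencies stay different under this map, so we obtain $2\deg F$ independent solutions, which is all of them.

The energy of a plane wave is $\omega\,\epsilon^\dagger(\partial\mathcal K/\partial\omega)\epsilon$, and $j^A=\epsilon^\dagger(\partial\mathcal K/\partial k_A)\epsilon$ is a Lorentz vector. By covariance, the change of $\mathcal K$ under an infinitesimal boost of $k_A$ has the form $\Lambda^\dagger\mathcal K+\mathcal K\Lambda$. This vanishes between null vectors of $\mathcal K$, so $j^i=0$ at $k_i=0$. A boost therefore multiplies the energy by the square of its Lorentz factor. Since a conserved energy has no cross terms between different real frequencies, the claim follows.

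\head{The six sectors:}
We may now let the fields depend on $t=x^0$ and $y$ only, and we denote the two derivatives by a dot and a prime. It is convenient to keep the compensators and to use the gauge
\begin{equation}
\cB_{yA}=0\,,\qquad h_{ya}=0\,,\qquad h_{ii}=0\,,\qquad h_{uu}=0\,,
\end{equation}
where repeated indices are summed. For $n=1$ the last condition is replaced by $Z^2=0$. Again this fixes \eqref{lingauge} completely, without any time integration. The remaining fields split into six sectors that do not mix, because of the $\mathrm O(p)\times\mathrm O(n-1)$ symmetry:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{clll}
&present for&fields&non-zero curls, up to antisymmetry\\ \hline
(a)&$p\geq2$&$h_{ij}$&$\tau_{0i,j}=\dot h_{ij}$,\quad$\tau_{yi,j}=h'_{ij}$\\
(b)&$n\geq3$&$h_{uw}$&$e_{0u,w}=\dot h_{uw}$,\quad$e_{yu,w}=h'_{uw}$\\
(c)&$n\geq2$&$\cA_{iu}$, $\cB_{ui}$&$e_{0i,u}=\dot\cA$,\quad$e_{iy,u}=-\cA'$,\quad$\tau_{u0,i}=-\dot\cB$,\quad$\tau_{yu,i}=\cB'$\\
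(d)&all cases&$\cA_{iy}$, $h_{0i}$&$e_{0i,y}=\dot\cA$,\quad$e_{iy,y}=-\cA'$,\quad$\tau_{0i,0}=\dot h$,\quad$\tau_{y0,i}=\tau_{yi,0}=h'$\\
(e)&$n\geq2$&$\cA_{0u}$, $\cB_{u0}$&$e_{0y,u}=-\cA'$,\quad$\tau_{u0,0}=-\dot\cB$,\quad$\tau_{yu,0}=\cB'$\\
(f)&all cases&$Z$, $h_{00}$, $\cA_{0y}$&$\tau_{y0,0}=h'_{00}\equiv-U$,\quad$e_{0y,y}=-\cA'_{0y}\equiv Y$
\end{tabular}
\end{center}
The only non-zero component of $t_A$ and $s_a$ is $t_i=\dot h_{0i}$. The non-zero traces of the torsion are $K_y=U$, $K_u=\dot\cB_{u0}$, $L_0=Y$ and $L_i=-\cA'_{iy}$.

We introduce the combinations
\begin{equation}\label{Deltas}
\Delta_1=\frac pm\,\kappa+\frac{H(v_1,v_1)}{m^2}\,,\qquad\Delta_2=\frac{n-1}{n}\,\ell+\frac{G(v_2,v_2)}{n^2}\,.
\end{equation}
Substituting the table in \eqref{confaction} and \eqref{firstorder}, and suppressing summed indices, we obtain
\begin{subequations}\label{sectors}
\begin{align}
\cL_a&=\alpha\,\dot h^2-\kappa\,h'^2\,,\\
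\cL_b&=\ell\,\dot h^2-\beta\,h'^2\,,\\
\cL_c&=\tfrac12\left(\varepsilon\dot\cA^2+2\alpha\dot\cA\dot\cB+\kappa\dot\cB^2\right)-\tfrac12\left(\ell\cA'^2+2\beta\cA'\cB'+\zeta\cB'^2\right)\,,\\
\cL_d&=\tfrac12\varepsilon\dot\cA^2-2\alpha\,h'\dot\cA+2\kappa\,h'^2-\Delta_2\,\cA'^2\,,\\
\cL_e&=-\Delta_1\dot\cB^2+\tfrac12\left(\ell\cA'^2+2\beta\cA'\cB'+\zeta\cB'^2\right)\,,\\
\cL_f&=G(\dot Z,\dot Z)-\tfrac2n\,Y\,G(v_2,\dot Z)+\Delta_2Y^2\nonumber\\
&\quad-H(Z',Z')+\tfrac2m\,U\,H(v_1,Z')-\Delta_1U^2-M(Z,Z)\,.
\end{align}
\end{subequations}
The cross terms in (c) and (e) come from $\alpha\,\tau_{aA,B}E^{AB,a}$ and its dual. The cross term in (d) is $2\alpha\,t^AL_A=-2\alpha\dot h\cA'$, after partial integration. In that sector the first three terms of \eqref{firstorder} give $(1-\frac12-\frac12)\dot h^2=0$.

The result is governed by the matrices and the scalar
\begin{equation}\label{PQ}
P=\begin{pmatrix}\varepsilon&\alpha\\\alpha&\kappa\end{pmatrix}\,,\qquad Q=\begin{pmatrix}\ell&\beta\\\beta&\zeta\end{pmatrix}\,,\qquad\Theta=\kappa\ell+\varepsilon\zeta-2\alpha\beta\,.
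\end{equation}
Note that $Q$ enters (c) and (e) with opposite signs, since these sectors hold the space and time components of the same Lorentz vectors. Note also that the scalars only occur in (f), so they cannot repair an instability of the other sectors.

\head{Auxiliary fields:}
If $\kappa=0$, a static $h_{0i}(y)$ solves the equations of sector (d) with zero energy. If $\Delta_2=0$, the same holds for a static $\cA_{iy}(y)$. Stability thus requires
\begin{equation}\label{nonzero}
\kappa\neq0\,,\qquad\Delta_2\neq0\,.
\end{equation}
We can then eliminate $h'$ from (d), which does not affect the energy of solutions:
\begin{equation}\label{dred}
\cL_d=\frac{\det P}{2\kappa}\,\dot\cA^2-\Delta_2\,\cA'^2\,.
\end{equation}
Similarly we can eliminate $Y$ from (f), and also $U$ if $\Delta_1\neq0$. If $\Delta_1=0$, then $U$ is a Lagrange multiplier for $H(v_1,Z)=0$. In that case $H(v_1,v_1)=-pm\kappa\neq0$, so the $v_1$-component of the equation for $Z$ determines $U$. In both cases sector (f) is equivalent to
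\begin{equation}\label{fred}
\cL_f=\tilde G(\dot Z,\dot Z)-\tilde H(Z',Z')-M(Z,Z)\,,\qquad Z\in\cZ\,,
\end{equation}
where
\begin{equation}\label{tilde}
\tilde G=G-\frac{G(v_2,\cdot)^2}{n^2\Delta_2}\,,\qquad
\tilde H=\begin{cases}H-\dfrac{H(v_1,\cdot)^2}{m^2\Delta_1}&\text{if }\Delta_1\neq0\,,\\[8pt]H&\text{if }\Delta_1=0\,.\end{cases}
\end{equation}
The space $\cZ$ is the tangent space at $X_0$, restricted by $H(v_1,Z)=0$ if $\Delta_1=0$, and by $Z^2=0$ if $n=1$.

\subsection{The positive energy conditions}

At fixed $q$, each sector is now a mechanical system with Lagrangian $\mathsf a(\dot z,\dot z)-\mathsf b(z,z)$ and energy $\mathsf a(\dot z,\dot z)+\mathsf b(z,z)$, where $\mathsf a$ and $\mathsf b$ are real symmetric $d\times d$ matrices. Degenerate $\mathsf a$ turn out to be essential, so we first treat such systems in general.

\head{Positive pairs:}
We call $(\mathsf a,\mathsf b)$ a \emph{positive pair} if $\mathsf b$ is invertible and both matrices are positive definite on the subspace $W=\mathrm{im}\,S^d$, where $S=\mathsf b^{-1}\mathsf a$. \emph{All non-zero solutions have positive energy if and only if the pair is positive.}

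Indeed, a null vector of $\mathsf b$ is a static solution with zero energy. If $\mathsf b$ is invertible, the equation of motion is $z=-S\ddot z$, and iterating it shows that $z(t)\in W$. Since $S$ maps $W$ invertibly to itself, $z(0)$ and $\dot z(0)$ can be chosen freely in $W$. The expression for the energy then gives the claim.

We need three special cases.
\begin{itemize}
\item[(i)] If $\mathsf a$ is invertible, the pair is positive if and only if $\mathsf a>0$ and $\mathsf b>0$.
\item[(ii)] If $\mathsf a=0$, the pair is positive if and only if $\mathsf b$ is invertible. Nothing propagates.
\item[(iii)] Let $\mathsf a=\gamma\,xx^T$ have rank one, let $\mathsf b$ be invertible and put $\rho=x^T\mathsf b^{-1}x$. If $\rho=0$, then $S^2=0$ and $W=0$. Otherwise $W$ is spanned by $\mathsf b^{-1}x$, on which $\mathsf a$ and $\mathsf b$ take the values $\gamma\rho^2$ and $\rho$. The pair is thus positive if and only if $\rho=0$, or $\gamma>0$ and $\rho>0$.
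\end{itemize}

\head{The classification:}
\emph{Let $1\leq p\leq D-2$. Flat space is a stable solution of \eqref{confaction} if and only if the conditions {\rm (S1)--(S3)} hold and the couplings are of type {\rm I} or of type {\rm II}.}
\begin{itemize}
\item[(S1)] $\kappa\neq0$ and $\Delta_2\neq0$.
\item[(S2)] If $p\geq2$, then either $\alpha,\kappa>0$, or $\alpha=0$. If $n\geq3$, then either $\ell,\beta>0$, or $\ell=0$ and $\beta\neq0$.
\item[(S3)] For all $q\neq0$, the pair $(\tilde G,\,q^2\tilde H+M)$ is positive on $\cZ$. When $\tilde G$ is non-degenerate on $\cZ$, this says that both forms are positive definite there.
\end{itemize}
For $p\leq D-3$ the two types are defined by
\begin{align}
\text{type I:}\qquad&\Delta_1=0\,,\qquad P>0\,,\qquad Q>0\,,\qquad\Delta_2>0\,;\label{typeI}\\[4pt]
\text{type II:}\qquad&\det P=0\,,\qquad\det Q\neq0\,,\nonumber\\
&\text{either}\quad\kappa>0\ \text{ and }\ \Theta\det Q>0\,,\quad\text{or}\quad\Theta=0\,,\nonumber\\
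&\text{either}\quad\Delta_1<0\ \text{ and }\ \ell\det Q<0\,,\quad\text{or}\quad\ell\Delta_1=0\,.\label{typeII}
\end{align}
For the domain wall, $p=D-2$, they are defined by
\begin{equation}\label{wall}
\text{type I:}\quad\kappa\det P>0\,,\quad\Delta_2>0\,;\qquad\qquad\text{type II:}\quad\det P=0\,.
\end{equation}

To prove this, recall that it suffices to consider $k_i=0$, where the energy is a sum over the sectors. Condition (S1) is \eqref{nonzero}. Given (S1), cases (i) and (ii) show that (S2) is equivalent to the stability of sectors (a) and (b). By \eqref{fred}, (S3) is equivalent to the stability of (f). It remains to consider (c), (d) and (e). Up to positive factors their pairs are
\begin{equation}
\text{(c)}\quad(P,\,Q)\,,\qquad\text{(d)}\quad\left(\frac{\det P}{\kappa},\,\Delta_2\right)\,,\qquad\text{(e)}\quad\big(\mathrm{diag}(0,-\Delta_1),\,-Q\big)\,.
\end{equation}
For $n=1$ only (d) is present, and cases (i) and (ii) give \eqref{wall}.

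Let $n\geq2$. Sector (e) falls under case (ii) if $\Delta_1=0$. Otherwise it falls under case (iii), with $\gamma=-\Delta_1$, $x=(0,1)$ and $\rho=-\ell/\det Q$. It is therefore stable if and only if $\det Q\neq0$ and the last line of \eqref{typeII} holds.

Suppose first that $\det P\neq0$. By case (i), sectors (c) and (d) are stable if and only if $P>0$, $Q>0$ and $\Delta_2>0$. But then $\ell>0$ and $\det Q>0$, so that (e) is stable if and only if $\Delta_1=0$. This is type I.

Suppose next that $\det P=0$. Sector (d) is then stable by case (ii). We have $P=\kappa\,xx^T$ with $x=(\alpha/\kappa,1)$, so (c) falls under case (iii) with $\gamma=\kappa$ and $\rho=\Theta/(\kappa\det Q)$. This gives the middle line of \eqref{typeII}. Together with the condition from (e) we obtain type II, and the proof is complete.

\head{Generic couplings:}
For $1\leq p\leq D-3$, and whatever the scalar matter is, stability requires
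\begin{equation}\label{tuning}
\Delta_1\left(\varepsilon\kappa-\alpha^2\right)=0\,.
\end{equation}
The first factor vanishes when the terms quadratic in $K$ take the Fierz--Pauli form $-\kappa(K^2-K_aK^a)$. The second one relates the magnetic coupling $\alpha$ to the electric couplings $\varepsilon$ and $\kappa$.

For generic couplings the failure is not due to zero-energy modes alone: \emph{if $\Delta_1\det P\det Q\neq0$, there are solutions of strictly negative energy.} If $P$ or $Q$ is not positive definite, they occur in sector (c), where the initial data are unconstrained. If both are positive definite, eliminating $\cA$ from (e) gives
\begin{equation}\label{ered}
\cL_e=-\Delta_1\dot\cB^2+\frac{\det Q}{2\ell}\,\cB'^2\,,
\end{equation}
and a solution that starts from rest has negative energy.

For the domain wall, a stable theory of type I must also have $\Delta_1=0$, unless $\tilde G$ is degenerate on $\cZ$. Indeed, if $\Delta_1\neq0$ then $v_1\in\cZ$. By \eqref{contractions}, (S2) and $\Delta_2>0$,
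\begin{equation}
\tilde G(v_1,v_1)=-p(p-1)\,\alpha-\frac{p^2\alpha^2}{\Delta_2}\leq0\,,
\end{equation}
which contradicts (S3) for non-degenerate $\tilde G$. \emph{Hence, for every $p\geq1$, the set of stable couplings has empty interior.}

\subsection{Examples}

We first show that both types occur. We then apply the results to the actions of \cite{BGRS} and compare with the particle case.

\head{Two stable families:}
Consider the following deformation of general relativity, written in the gauge \eqref{gauge}:
\begin{align}\label{example}
\mathcal S=\int d^Dx\,\Omega\,\Big[&R-\Delta_1K_aK^a-\Delta_2L_AL^A-\tfrac14(\varepsilon-1)E^2-\tfrac14(\zeta-1)T^2\nonumber\\
&-g_{rs}\,\partial_A\varphi^r\partial^A\varphi^s-\bar g_{rs}\,\partial_a\varphi^r\partial^a\varphi^s-V\Big]\,.
\end{align}
Here $g_{rs}$ and $\bar g_{rs}$ are any two Riemannian metrics, and the background is a minimum of $V$ with $V=0$. \emph{For all $1\leq p\leq D-2$, this theory is stable in each of the ranges}
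\begin{align}
\text{I:}\quad&\Delta_1=0\,,\qquad\Delta_2>0\,,\qquad\varepsilon>1\,,\qquad\zeta>1\,;\label{rangeI}\\
\text{II:}\quad&\varepsilon=1\,,\quad\zeta<1\,,\quad\Delta_1,\Delta_2<0\,,\quad m(n-2)|\Delta_1|<D-2\,,\quad n(p-1)|\Delta_2|<D-2\,.\label{rangeII}
\end{align}

By \eqref{EH} we have $\alpha=\beta=\kappa=\ell=1$, and the constants $\Delta_1$, $\Delta_2$ agree with \eqref{Deltas}. Conditions (S1) and (S2) are thus satisfied. The range \eqref{rangeI} is of type I. The range \eqref{rangeII} is of type II, since $\det P=0$ and $\Theta=\det Q=\zeta-1<0$.

It remains to verify (S3). The $\varphi^r$ decouple from the compensators and have positive energy. For $Z=z_1v_1+z_2v_2$, eqs.~\eqref{contractions}, their duals and \eqref{Deltas} give
\begin{align}
G(Z,Z)&=-p(p-1)z_1^2-2pn\,z_1z_2+n\left(n\Delta_2-n+1\right)z_2^2\,,\nonumber\\
H(Z,Z)&=m\left(m\Delta_1-p\right)z_1^2-2(n-1)m\,z_1z_2-(n-1)(n-2)z_2^2\,.
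\end{align}
With $\Sigma=pz_1+(n-1)z_2$ we have $G(v_2,Z)=n(n\Delta_2z_2-\Sigma)$ and $H(v_1,Z)=m(m\Delta_1z_1-\Sigma)$, so that
\begin{equation}\label{exforms}
\tilde G=-p(p-1)z_1^2+n(n-1)z_2^2-\frac{\Sigma^2}{\Delta_2}\,,\qquad
\tilde H=mp\,z_1^2-(n-1)(n-2)z_2^2-\frac{\Sigma^2}{\Delta_1}\,.
\end{equation}
For $\Delta_1=0$ the last term is dropped and $Z$ is restricted by $\Sigma=0$. On $\Sigma=0$ both forms equal $pz_1^2+(n-1)z_2^2$, which settles range I.

In range II with $n\geq2$, both forms are positive on the line $\Sigma=0$. They are therefore positive definite exactly when their determinants
\begin{equation}
\det\tilde G=p(n-1)\left[\frac{D-2}{|\Delta_2|}-n(p-1)\right]\,,\qquad\det\tilde H=p(n-1)\left[\frac{D-2}{|\Delta_1|}-m(n-2)\right]
\end{equation}
are positive, and this is ensured by \eqref{rangeII}. For $n=1$ we have $z_2=0$ and $D-2=p$, and positivity can be read off from \eqref{exforms}. This establishes (S3).

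Apart from the tuning and $M\geq0$, all conditions hold here as strict inequalities. They survive any sufficiently small change of the derivative couplings that preserves $\Delta_1=0$, resp.\ $\det P=0$, including non-minimal couplings of the scalars. The stable set therefore has codimension exactly one.

For $n\geq2$ the numbers of propagating modes in these families are
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccccc}
&(a)&(b)&(c)&(d)&(e)&(f)\\ \hline
I&$\frac12(p-1)(p+2)$&$\frac12(n-2)(n+1)$&$2p(n-1)$&$p$&$0$&$N+1$\\
II&$\frac12(p-1)(p+2)$&$\frac12(n-2)(n+1)$&$p(n-1)$&$0$&$n-1$&$N+2$
\end{tabular}
\end{center}
For $n=1$, sector (b) is absent and (f) has one mode less. In all cases the totals are
\begin{equation}\label{dof}
\text{I:}\quad\tfrac12D(D-3)+N+pn\,,\qquad\qquad\text{II:}\quad\tfrac12D(D-3)+N+n\,.
\end{equation}
The $mn$ missing boosts consist of $pn$ with a spacelike longitudinal index and $n$ with a timelike one. The extra modes of family I match the first set in number, and those of family II match the second.

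\head{Electric and magnetic Aristotelian gravity:}
The electric, magnetic and electric-magnetic actions written out in section 3 of \cite{BGRS} contain no $\hat K^2$ term. They have $\kappa=0$, so by (S1) none of them is stable for $p\geq1$. Those that contain the longitudinal curvature have $\det P=-\alpha^2<0$. For $1\leq p\leq D-3$ they then have solutions of negative energy in sector (c). This includes magnetic Aristotelian gravity, for either sign of its two couplings.

\head{The particle case:}
The Lagrangians \eqref{sectors} also hold for $p=0$, if $\sigma_1$ is fixed by $Z^1=0$. Sectors (a), (c) and (d) are then absent, and so is the conflict between (c) and (e). This provides a check of our computation. Einstein-aether gravity in $D=4$, with the usual couplings $c_1,\dots,c_4$ and $c_{13}=c_1+c_3$, etc., corresponds to
\begin{equation}
\beta=1\,,\qquad\ell=1-c_{13}\,,\qquad\zeta=1-c_1+c_3\,,\qquad\Delta_1=-c_{14}\,,\qquad\Delta_2=-c_{123}\,.
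\end{equation}
From \eqref{tilde} we find $\tilde G_{22}=2\ell(3\Delta_2-2\ell)/\Delta_2$ and $\tilde H_{22}=-2-4/\Delta_1$. The squared speeds in sectors (b), (e) and (f) are then
\begin{equation}
\frac\beta\ell=\frac1{1-c_{13}}\,,\qquad\frac{\det Q}{2\ell\Delta_1}=\frac{2c_1-c_1^2+c_3^2}{2c_{14}(1-c_{13})}\,,\qquad\frac{\tilde H_{22}}{\tilde G_{22}}=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_{13})(2+c_{13}+3c_2)}\,.
\end{equation}
These are the spin-2, spin-1 and spin-0 speeds of \cite{JM2}.

\section{Conclusions}

We have shown that the conformal algebra of \cite{BGRS} produces every parity-even two-derivative coupling of scalars to $p$-brane Aristotelian gravity, with no exceptional values of $p$. The general action is \eqref{confaction}, subject to \eqref{weights} and \eqref{closed}. For $p\geq1$ we have also determined exactly which of these theories have a stable flat background. The answer differs qualitatively from the particle case: a generic theory is unstable, and no choice of scalar matter changes this. One relation among the couplings is nevertheless enough. It can be chosen in two ways, which lead to theories without boost symmetry with the spectra \eqref{dof}.

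Our stability results concern the quadratic action around flat space. We have not shown that the modes removed by \eqref{tuning} remain absent in the non-linear theory, and the example of massive gravity \cite{BD} shows that this needs a separate analysis. Backgrounds with $T_{ab,A}\neq0$ deserve particular attention, since their transversal directions are not integrable. We also know of no symmetry that protects either relation against quantum corrections.

Two further extensions suggest themselves. For small $m$ or $n$ there are parity-odd invariants, which we have excluded and which could change the stability conditions. It would also be interesting to repeat the analysis for the fracton-like models of \cite{BGRS}, which have more than two transversal derivatives.

\end{document}
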